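# Longest-edge bisection degenerates on every simplex of sufficiently large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is a d₀ such that every simplex of dimension d ≥ d₀ has a degenerating branch under longest-edge bisection, whatever rule is used to break ties. Adiprasito, Kalmanovich and Solomon conjectured this for almost every simplex.

## 1. Introduction

Longest-edge bisection cuts a simplex into two children through the midpoint of a longest edge. A *branch* is an infinite sequence Σ₀, Σ₁, … in which each simplex is a child of the previous one. For a d-simplex Σ put

ϑ(Σ) = vol(Σ)/diam(Σ)^d,  ρ(Σ) = (shortest edge)/(longest edge).

Then ϑ ≤ ρ/d!. A branch *degenerates* if ϑ(Σₙ) → 0.

**Previous results.**

- Triangles never degenerate: all angles stay at least half the smallest initial angle (Rosenberg and Stenger [RS]).
- Diameters tend to 0 in every dimension (Kearfott [Ke], who also raised the problem of bounding ρ from below).
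- Korotov [Ko] and, independently, Adiprasito, Kalmanovich and Solomon [AKS] found a one-parameter family of tetrahedra with a degenerating branch. Korotov and Křížek [KK] gave explicit one-parameter families for every d ≥ 3.
- The strongest results are in [AKS]. There are degenerating tetrahedral branches without ties. For every d ≥ 4, a nonempty open set of d-simplices has degenerating branches, and a Gaussian random d-simplex has one with probability at least 1 − e^{−cd}.

Conjecture 1.5 of [AKS] states that almost every simplex of dimension d ≥ d₀ has a degenerating branch. We prove it with no exceptional set.

**Theorem 1.** There is a d₀ with the following property. For every d ≥ d₀, every nondegenerate d-simplex and every way of choosing among tied longest edges, some branch satisfies ρ(Σₙ) → 0, and hence ϑ(Σₙ) → 0.

Thus in high dimension no initial simplex gives a shape-regular refinement, and the Gaussian probability above is exactly 1.

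**Corollary 2.** Let d ≥ d₀ and c > 0. There is L = L(d,c) such that, for every initial simplex and tie rule, at most a fraction (1 − 2^{−L})^{⌊n/L⌋} of the 2ⁿ paths of length n have ϑ ≥ c throughout. In particular, liminf ϑ(Σₙ) = 0 along almost every branch.

The proof uses Ramsey's theorem and compactness. It gives no useful value of d₀ and no rate of degeneration.

**Outline.** A short edge that is halved faster than the simplex shrinks causes degeneration, as in the example of [Ko]. In §3 we attach such an edge to a periodic tetrahedral branch from [AKS] and obtain an open target set. By Ramsey's theorem, a large simplex contains a nearly regular face or a lacunary sequence of vertices, which we call a ladder. In §§4–6 we steer nearly regular faces and non-orthogonal ladders into the target. In §7 we use orthogonal ladders to shrink an edge indefinitely, and show that any obstruction again leads to the target.

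## 2. The bisection game

A *configuration* is a finite list of points in a Euclidean space, not all equal. Configurations are topologized by their pairwise distances. A *simplex* is an affinely independent configuration.

In a move, an opponent names a longest edge xy, and we replace one endpoint by (x+y)/2. If we replace x, we say that **x steps toward y**. If we replace y, we say that **x uses up y**. A simplex is *winning* if we have a strategy forcing ρ → 0. We must show that all simplices with enough vertices are winning.

**(F1)** A midpoint created when the diameter is D lies within (√3/2)D of all present points, and hence of all future points. So it is not on a named edge until the diameter is at most (√3/2)D. In particular, diameters tend to 0, as in [Ke].

**(F2)** We may *discard* points. This means that whenever the named edge has a discarded endpoint, we replace such an endpoint. By (F1), after finitely many moves the whole configuration has the same diameter as the retained part. Any named edge of the retained part is a longest edge of that part. Hence a simplex with a winning face is winning; this is the face-lifting argument of [AKS]. Discarded points can be recalled later, in their new positions.

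Call a configuration *good* if all simplices sufficiently near it are winning. Goodness is an open condition, is invariant under similarity, and persists when points are added.

**(F3)** If from X we can force a good configuration in finitely many moves, then X is good. Indeed, the strategy tree is finite by König's lemma. At each of its nodes, the longest edges for a start near X are among those for X.

**Riding.** Let P and Q be sets whose diameters are small compared with their distance. In a *round of P riding toward Q*, each point of P steps toward a point of Q farthest from it, called its *partner*. The points move in decreasing order of distance from their partners. If they all have the same partner, P becomes a half-size copy of itself. After n rounds, *normalized* coordinates are the true coordinates multiplied by 2ⁿ, with origin in Q.

The *foot of x on uv* is ξ = ⟨x−u, v−u⟩/|v−u|². When x rides toward {u,v}, its component perpendicular to the line uv is halved, and

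ξ ↦ (ξ+1)/2 if ξ < 1/2,  ξ ↦ ξ/2 if ξ > 1/2.  (1)

Either outcome is possible at ξ = 1/2. After log₂(1+|ξ|) + O(1) rounds, the foot alternates between [1/4, 3/8] and [5/8, 3/4]. It then converges geometrically to the cycle {1/3, 2/3}. This behaviour is stable under small errors.

**Ladders.** A sequence of distinct points a₁, …, a_K is a *(γ,η)-ladder* if, whenever i<j, k<l and i<k,

|a_k − a_l| ≤ η|a_i − a_j| and |cos(a_i − a_j, a_k − a_l) − γ| ≤ η.

Its *rungs* are the vectors a_i − a_K with i<K. For γ = 0 we call it an *orthogonal η-ladder*. Subsequences of ladders are ladders. By omitting a₁, we may assume that a ladder's diameter is at most η times that of the ambient simplex.

**(F4)** If η ≤ ε²/2, at most 2/ε² rungs of an orthogonal η-ladder have |cos| > ε with a given vector. Indeed, summing m such unit vectors with suitable signs gives m²ε² ≤ m + m²η.

Below, o(1) denotes a quantity tending to 0 with η, and with ε where (F4) is used. All previously chosen constants are held fixed.

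The next lemma is a variant of the equilateral/lacunary dichotomy of metric Ramsey theory; see [BLMN].

**Lemma 3.** Given K and η, every sufficiently large finite Euclidean set contains either K points whose distances agree within a factor 1+η, or a (γ,η)-ladder of length K for some γ ∈ [0,1].

*Proof.* Suppose the first alternative fails, and fix τ ≪ η. By Ramsey's theorem, subsets whose distances lie in an interval [τD, D] have bounded size. So every subset X of diameter D contains a set X′ of diameter at most 2τD holding a fixed fraction of its points. It also contains a point at distance at least D/3 from X′. Record that point and repeat inside X′.

This gives a long sequence satisfying the length condition, in which a_i − a_j is within angle O(τ) of the i-th rung. By Ramsey's theorem, we may assume that the cosines between rungs are nearly equal. Their common value is at least −η/2 if the sequence is long, because Gram matrices are positive semidefinite. ∎

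## 3. A good configuration of five points

Let T = (p₀,p₁,p₂,p₃) have squared edge lengths (38, 44, 56, 20, 18, 20), in the order 01, 02, 03, 12, 13, 23. Let T⁺ be T with p₁ doubled.

**Lemma 4.** T⁺ is good.

*Proof.* We use the nine-step cycle of [AKS, §4.3]. Write i←j when p_i steps toward p_j. The table lists 64 times the squared lengths before each move.

| move | 01 | 02 | 03 | 12 | 13 | 23 |
|---|---|---|---|---|---|---|
| 3←0 | 2432 | 2816 | **3584** | 1280 | 1152 | 1280 |
| 0←2 | 2432 | **2816** | 896 | 1280 | 896 | 1152 |
| 1←2 | 1152 | 704 | 320 | **1280** | 896 | 1152 |
| 2←3 | 608 | 704 | 320 | 320 | 704 | **1152** |
| 3←1 | 608 | 224 | 320 | 224 | **704** | 288 |
| 1←0 | **608** | 224 | 288 | 224 | 176 | 80 |
| 3←0 | 152 | 224 | **288** | 72 | 80 | 80 |
| 0←2 | 152 | **224** | 72 | 72 | 44 | 80 |
| 2←3 | 56 | 56 | 20 | 72 | 44 | **80** |
| end | 56 | 18 | 20 | 38 | 44 | 20 |

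Every longest edge is unique. After relabelling as (p₁,p₂,p₃,p₀), the result is congruent to T/8. So the cycle sends an edge matrix X to XQ/8, where Q preserves the Gram form of T. The powers of Q are therefore bounded.

Now start near T⁺, with two twins at distance ℓ in place of p₁. In moves 3 and 7, both twins step toward the other endpoint. In moves 5 and 9, the twin named first steps toward the other endpoint, and the second uses it up. In each of these four moves, the new vertex is a pair of twins at half the previous distance. The other five moves do not involve the twins, and the twins end at the new p₁.

After rescaling by 8 per cycle, the twin distance is 2⁻ⁿℓ after n cycles, and X_{n+1} = XₙQ + O(2⁻ⁿℓ). Hence Xₙ = X₀Qⁿ + O(ℓ) uniformly in n. The shape stays close to T, all comparisons in the table persist, and ρ → 0. ∎

We will also use the following description of T. Arrange its vertices in the cyclic order 0, 1, 3, 2, and give weights to five arcs:

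{0}: 31, {3}: 9, {2}: 4, {0,1}: 9, {1,3}: 7.  (2)

Each squared edge length is the total weight of the arcs separating its endpoints.

## 4. Orthogonal ladders

**Lemma 5 (raising a rung).** Let P ride toward an orthogonal η-ladder a₁, …, a_K = 0 from distance D. Put e = a₁/|a₁|. Assume that |a₁| = o(D) and ⟨x,e⟩ = o(D) for all x ∈ P. Suppose that after n rounds, s = 2ⁿ|a₁| lies between two fixed small positive multiples of D.

Then the normalized position of the point starting at x is

x + λse + o(D), with λ ∈ {1/3, 2/3}.

The value λ alternates from round to round. The next partner is a₁ if λ = 1/3, and another ladder point if λ = 2/3.

*Proof.* A step toward a in round t+1 adds 2ᵗa to the normalized position. So that position is x + μse + O(ηs) with μ ∈ [0,1]. For fixed L, in the last L rounds the foot on 0a₁ lies within o(1) of [0,1] and obeys (1) up to o(1). Now let L be large. ∎

By choosing n, we can put s in a prescribed window [s₀, 4s₀] and also prescribe λ for one chosen point.

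**Lemma 6.** There is δ* > 0 such that for every δ′ > 0 there are K and η with the following property. Suppose a simplex contains an orthogonal η-ladder R of length K with last point q, and two further points y, z. With D = |z−q|, suppose that

- diam R ≤ ηD and δ′ ≤ |y−z|/D ≤ δ*;
- the foot of q on zy lies in [−3, −0.9].

Then the simplex is winning.

*Proof.* We choose constants in this order: a small τ, a large n, a small σ, a large m, and then δ*. Normalize |y−z| = 1, and write the foot of q as −f.

*Step 1: creating points.* By (F4), keep n rungs nearly orthogonal to y−q and z−q. Let M = {y,z} ride toward them. For j = 1, …, n, raise the j-th rung until z has λ = 1/3 and the rung will have normalized size s_j ∈ [σ^j, 4σ^j] after one more round.

In that round z moves last, as we check below. Let z use up a_j, creating a point x_j which joins M. Then z steps toward the remaining ladder. In units of s_j, the new coordinate is 1/6 for z, 2/3 for x_j, and 1/3 or 2/3 for each other point.

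Up to o(1) and a similarity, we end with

z = 0,  y = e₀ + Σ_i c_{0i}s_i e_i,  x_j = ½s_j e_j + Σ_{i>j} c_{ji}s_i e_i,

q = −f e₀ − (1/6)Σ_i s_i e_i + D′e_∞.

Here the e's are orthonormal, c_{ji} ∈ {1/6, 1/2}, and D−3 ≤ D′ ≤ D.

The same formulas at stage j−1 show that the squared distances of y and x_i from q exceed that of z by at least 1 and s_i²/4, respectively. The j-th rung changes squared distances to partners by only O(s_j²) + o(1). So z does move last.

The displayed configurations form a compact family. It therefore suffices to show that each is good.

Call e_∞ vertical. We will play a number of rounds that is bounded independently of D′. If δ* is small enough, the longest edge is always a horizontally longest pair between the two extreme vertical levels. From now on we record only horizontal coordinates.

*Step 2: separating {z,y} from the x_j.* All points of M except z step toward q, and then z uses up q. This leaves the cluster (M+q)/2 and the far point 0. We have

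|x_j+q|² − |q|² = s_j²/12 + O(σ²s_j²) > 0,

|y+q|² − |q|² = 1 − 2f + O(σ²) < 0.

So the images of the x_j step toward the far point before those of z and y. Once they have done so, discard the far point. After the similarity w ↦ 2w − q, we have the set P = {(x_j − q)/2} on one level and {0,y} on another.

Let P ride toward {0,y} for m rounds. The feet of P initially agree up to O(σ²). If they ever have different partners, they split into two classes with feet near 1/4 and 3/4. By (1), neither class splits again.

Keep the larger class and call it P. Its points are λy + 2^{−m−1}(x_j − q), with a common λ ≤ 0.8. Discard the point 0.

*Step 3: building T⁺.* Call φ(x) = ⟨x,y⟩ the *height*. We have a lower cluster P and an upper cluster U = {y}.

For any number of rounds fixed before m, the clusters have size O(2⁻ᵐ). Their offset is, up to O(2⁻ᵐ), a multiple of y bounded away from 0. Heights within each cluster will be distinct, with gaps of order 2⁻ᵐ. For large m, the longest edge therefore joins the lowest point of P to the highest unmoved point of U, and symmetrically when P rides.

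We have φ(x_j) = ½c_{0j}s_j²(1 + O(σ²)), so height decreases with j. For consecutive retained indices j<j′, the increment v = x_j − x_{j′} satisfies

v = ½s_j e_j + O(σs_j),  s_j/7 ≤ φ(v)/|v| ≤ s_j.

Thus the increments of P are orthogonal up to O(σ). Read from the bottom upward, their slopes φ(v)/|v| grow by a factor of at least 1/(28σ) each time.

Let a and a+v be the two lowest points of P. We have two operations.

- *Shift.* A top block of U steps toward a. We discard a, and the remaining bottom block steps toward a+v.
- *Copy.* All of U except its lowest point steps toward a. The lowest point uses up a and then steps toward a+v.

Measure U in a unit that starts at 2⁻ᵐ and is halved whenever U moves, and let α be v in this unit. A shift translates the bottom block by α relative to the top block. A copy adds the translate by α of the lowest point.

By first letting either cluster ride toward the other, we can multiply α by any integer power of 2. So we can put |α|² in any prescribed window (w/4, w]. We will always take τ ≤ w ≤ 31.

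For small σ, each φ(α) then exceeds twice the sum of the earlier ones. Hence a shift moves the bottom block to the top and preserves the cyclic order of U.

Make four copies with w = τ, and label the five points cyclically 0, 1, 1′, 3, 2. Treat the five arcs of (2) in turn, with 1′ accompanying 1. At most one shift with w = τ makes the arc a top or bottom block. Then shift repeatedly across this same cut, taking w to be the part of its weight not yet supplied by the values |α|², until less than τ remains.

This takes at most 9 + 5⌈log_{4/3}(31/τ)⌉ operations. We choose n greater than twice this number plus 2. The squared distances in U now differ from those of T⁺ by at most 14τ + O(σ). For small τ and σ, Lemma 4 shows that U is good. ∎

## 5. Regular simplices

**Lemma 7.** A regular simplex with sufficiently many vertices is good.

*Proof.* Take the vertices to be orthonormal. All later points have nonnegative coordinates, so |x−x′|² ≤ |x|² + |x′|², with equality for disjoint supports.

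We maintain three objects with disjoint supports:

- a large orthonormal set of *spares*;
- a *leader* of squared norm 2;
- a set X whose points have squared norms in [3/2, 2).

A *stage* runs as follows. The longest edges join the leader to the unmoved points of X, and these points all step toward it. The longest edges then join the leader to the spares, so we may let some spares step toward it and join X. Discard the leader.

All points other than spares now have squared norm below 1, so the longest edges join two spares. Make the number of spares odd. Whenever two spares are named, keep only their midpoint. Stop when one old spare remains, and rescale by √2. That spare is the new leader, and the midpoints are the new spares. This last part of a stage also initializes the process, with X empty.

In each stage, differences within X are multiplied by 1/√2. So are the projections of X onto its earlier support. Therefore, adding one spare at each of K widely separated stages produces an orthogonal η-ladder R, listed newest first, for any prescribed K and η.

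Wait until R is very close to a single point c, and put ν = |c|² ∈ [3/2, 2). Add two spares w, w′ in one stage and run some further stages. Then keep only X and one spare. Up to similarity, we have R ∪ {w,w′} in a horizontal hyperplane and one point at vertical distance D above the origin. The number of further stages makes D as large as we wish, within fixed bounds independent of K and η.

The points of R step toward the far point first. Then one spare, say w, uses it up. Now let {w,w′} ride toward the new cluster, whose horizontal positions are R/2 and w/2.

Their feet on the segment from c/2 to w/2 are 1 ± 1/(ν+1). After one round they are 1/2 ± 1/(2ν+2). They then stay on opposite sides of 1/2 and converge to 1/3 and 2/3, while their horizontal distances from the line tend to 0.

After a fixed number of rounds, call the two points z and y, with z near foot 1/3. The foot of R on zy is close to −1. Choose D so large that |y−z| is less than δ* times the distance to R. Then choose K, η and the waiting times so that Lemma 6 applies with strict inequalities. ∎

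## 6. Ladders with γ > 0

Fix γ ∈ (0,1] and a (γ,η)-ladder with η small.

**Turning.** Every a_j with j ≥ 3 is farther from a₁ than a₂ is. Let these points step toward a₁, and discard a₁. We obtain a ladder A and the point b = a₂. Every rung of A has cosine −γ + o(1) with the direction from A to b.

**Insertion.** Let a small set M, initially {b}, ride toward A. Every partner is then the first point a of A. Let α be the normalized difference between the first two points of A. By waiting, we can put |α| in any fixed, sufficiently small window (ℓ/2, ℓ].

In the next round, either the first or the last point x of M to be named can use up a. Up to translation and normalization, this adds one point to M:

x + α if x is the first,  x − α if x is the last.  (3)

We can then repeat with the next rung.

**Lemma 8.** For 0 < γ < 1 there are K and η such that every simplex containing a (γ,η)-ladder of length K is winning.

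*Proof.* Use the first insertion in (3) repeatedly, with the same window. Inserted points are nearer to A, so the first point x is always the same. The distances between the points x + α_j lie between c(γ)ℓ and 2ℓ, with c(γ) > 0. By Ramsey's theorem, sufficiently many such points contain a large, nearly regular simplex. Apply Lemma 7. ∎

For γ = 1, insertions produce only nearly collinear points. We need two more lemmas.

**Lemma 9.** Let a segment I and two points h₁, h₂ affinely span 3-space. Then F ∪ {h₁,h₂} is good for some finite F ⊂ I.

*Proof.* Play with all points of I present, shortening I by discarding. Only its endpoints can lie on a longest edge, so a finite strategy uses finitely many points of I.

Write h_i = (ξ_i, y_i), with ξ_i along I and y_i ∈ ℝ² perpendicular to it. The vectors y₁, y₂ remain linearly independent. To *settle* means to play until I is a longest edge, replacing h₂ if it is on the named edge and h₁ otherwise.

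*Step 1: making the y_i small.* Settle, and let l be the length of I. One end has squared distance at least l²/4 + |y₁|² from h₁. Keep that end, shorten I to squared length l²/4 + |y₁|²/2, and settle again.

Then h₁ has moved, and each of its moves halves y₁. So l²/|y₁|² has increased by at least 2. Repeating makes |y₁|/l as small as we wish.

Now do the same for h₂. Each move of h₂ replaces |y₂| by at most (|y₂|+|y₁|)/2, and each shortening at most halves l. Fix a small absolute ε₀. If |y₁|/l was made small enough, l²/|y₂|² increases by at least 1 each time while |y₂| ≥ ε₀l. After at most ε₀⁻² repetitions, both |y_i| are at most ε₀l.

*Step 2: making ξ₁ = ξ₂.* Take I = [0,1]. Since the position is settled, we may label so that 0 ≤ ξ₁ ≤ ξ₂ ≤ 1. Put g = ξ₂ − ξ₁.

- If g ≥ 0.01, shorten I to [ξ₁+0.01g, ξ₂−0.01g]. Then h₂ steps toward h₁, and h₁ steps toward the right end.
- If g < 0.01, assume by reflection that ξ₂ ≤ 0.51. Shorten I to [ξ₂+0.01, 1]. Both points step toward 1.

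In both cases, rescaling I to [−1,1] gives |ξ_i| ≤ 0.05.

If the new gap g is positive, reflect so that the left point has the larger |y_i|. Shorten I to [0.1, 1]; the left point steps toward 1. Shorten I to [0.1, 1−g]; the other point steps toward 1−g. Now ξ₁ = ξ₂.

*Step 3: lengthening I.* Let u be the distance from the common ξ to one end. The segment extends at least u/2 on the other side. Put y = min |y_i|, and shorten I at the other end to length l′ = (u² + y²/2)^{1/2}.

Both points step toward the retained end, and both y_i are halved. Their distance along I to the other end is

u′ = l′ − u/2 ≥ u/2 + y²/(5u).

Repeat with that end. Rescaling so that y₁ and y₂ stay fixed, we obtain u → ∞.

*Step 4: reaching T⁺.* We first claim that some finite set

G = (F₀×{0}) ∪ (F₁×{y₁/4}) ∪ (F₂×{y₂/4})

is good. By Lemma 4, there is a good configuration in ℝ×ℝ² in which every second coordinate is an average of 2^k terms from {0, y₁/4, y₂/4}, for some k.

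Replace a point (ξ, (v+v′)/2) by the two points (ξ−r, v) and (ξ+r, v′), with r huge. These form the unique longest edge, so the new configuration is good by (F3). Splitting all the averages in this way gives G.

Now take the common ξ to be 0, with I ⊃ [0,u] and u very large. Shorten I to [0.1u, u]. One point, say h₁, steps to (0.5u, y₁/2). Shorten I to [0.1u, 0.8u]. Then h₂ steps to (0.4u, y₂/2).

From I keep only the three sets 0.14u + 2F₁, 0.24u + 2F₂ and 0.32u + F₀. Let h₁ use up the first set, and discard h₁. Then let h₂ use up the second set. This produces G translated by 0.32u. ∎

**Lemma 10.** Let k ∈ {2,3}, and let r₁, …, r_k be vectors of length at most 1 spanning k-volume at least c. Consider a play with the following points:

- a set A near 0, whose points may be used up but never step;
- a set M, initially {r₁}, whose points only step toward or use up points of A;
- the points r₂, …, r_k.

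Suppose the play is divided into phases such that

Σ_j (radius of A about 0 in phase j)/(diameter at the end of phase j) ≤ κ.

Define *ideal* positions by making the same moves with every point of A replaced by 0. If κ is small enough in terms of c, we can play so that at all times, with D the current diameter:

1. true and ideal positions differ by at most CκD;
2. the ideal positions of r₂, …, r_k and any point of M span k-volume at least c′D^k.

Here C and c′ > 0 depend only on c.

*Proof.* Write an ideal point as t(r₁ + Σ_{i≥2} s_i(r_i − r₁)), and call s = (s_i) its *slope*. Slopes lie in the standard simplex, M has slope 0, and t is comparable to the length of the ideal point. When the named edge avoids A, replace an endpoint with larger |s|.

By induction, t ≥ D/4 and the error is O(κ)t. Averaging two points preserves both bounds. A point named together with a point of A has t ≥ D/2. The resulting midpoint has error/t larger by at most 2·radius(A)/D. By (F1), successive steps in the ancestry of a point occur at geometrically decreasing diameters, so these increases sum to O(κ). It follows also that t = O(D), which gives (1).

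A longest edge avoiding A subtends an angle of at least 60° at each point of A. So the slopes of its endpoints differ by at least some c₁ > 0. The new slope is a convex combination of these two slopes, with both weights at least some c₂ > 0.

By strict convexity, the sum of |s|² over r₂, …, r_k drops by at least c₁²c₂². Hence only boundedly many such moves occur. Each multiplies the determinant of the slopes by at least c₂, and all other moves preserve slopes. Since each t is at least D/4, (2) follows. ∎

**Lemma 11.** For each c > 0 there are K and η with the following property. A simplex of diameter D is winning if it has a 3-face of volume at least cD³ and contains a (1,η)-ladder of length K.

*Proof.* Let θ be the unit direction of the first rung. Call r, r′ *transverse at x* if r−x, r′−x and θ span 3-volume at least a constant times D². Here D is the current diameter, and constants depend only on c. Projecting the given 3-face along θ shows that two of its vertices r, r′ are transverse at a_K.

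First apply Lemma 10 with k = 2 and A the ladder, until its diameter is a small fixed multiple of D. The ideal points stay in their original plane, so transversality persists.

Next turn the ladder, replacing r or r′ whenever one of them is named. By (F1) this happens boundedly often. Each time, the 3-volume above is halved up to o(D²). Afterwards b, r, r′, seen from the new ladder, span 3-volume at least a constant times D³.

Let F ⊂ [0,1] be a finite set containing 0 and 1, and let τ > 0 be small. We use (3) to make M a small copy of F along θ, with relative error τ + o(1). Measure positions in the direction away from the ladder, in a small unit, and add the points of F in increasing order.

To add a point, use the second insertion with |α| ∈ (1,2]. This creates a new top point above the target. While its excess over the target is e ≥ τ, use the first insertion with |α| ∈ (e/2, e] and discard the old top point.

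The number of insertions is bounded in terms of F and τ. If the unit is small enough, Lemma 10 with k = 3 applies throughout, with one phase per insertion. So r, r′ are transverse at M, with a constant independent of F and τ.

Finally discard the ladder. Apply Lemma 10 with k = 2 and A = M, until diam M is a small fixed multiple of D. Up to similarity and an error O(τ) + o(1), the position is F ∪ {h₁,h₂}. The pair (h₁,h₂) lies in a compact family that depends only on c and satisfies the hypothesis of Lemma 9.

By Lemma 9, openness and compactness, a single F and a single τ work for this whole family. ∎

**Proposition 12.** Given c, K and η, there is N with the following property. Suppose a simplex of diameter D has a 3-face of volume at least cD³. Then either it is winning, or every N of its vertices contain an orthogonal η-ladder of length K.

*Proof.* For γ ∈ [η/2, 1], Lemmas 8 and 11 give constants K_γ and η_γ. Finitely many of the intervals |γ′−γ| < η_γ/2 cover [η/2, 1]. Apply Lemma 3 with a sufficiently large length and a sufficiently small tolerance. Lemma 7 handles the nearly regular case. A ladder with parameter at least η/2 makes the simplex winning. A ladder with smaller parameter is an orthogonal η-ladder. ∎

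A suitable 3-face can always be obtained.

**Lemma 13.** There is c₀ > 0 such that from every tetrahedron we can force one with ϑ ≥ c₀.

*Proof.* We first show that from four coplanar points we can force the diameter after n moves to be O(2^{−n/2}).

Suppose the points form a strictly convex quadrilateral abcd. When a side is named, replace b or d; this preserves strict convexity. By (F1), a diagonal is eventually named. We can then choose the child in which the midpoint lies in the convex hull of the other three points.

So assume that one point z lies in the convex hull of the other three. We bisect that triple, always choosing a child whose hull contains z. If z is on a named edge, it coincides with a point of the triple, and we exchange labels.

If the triple is a proper triangle, the bound follows from [RS]. If it is collinear, any two consecutive moves at least halve its diameter.

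Consequently, from each coplanar configuration of diameter 1, we can force 2⁻ⁿ/diam³ > 2 in finitely many moves. As in (F3), the same holds nearby. By compactness, there is c₀ such that ϑ can be doubled whenever ϑ < c₀. ∎

## 7. Proof of Theorem 1

Choose constants in the following order.

1. Take δ ≪ δ*. Let K₀ and η₀ be given by Lemma 6 for δ′ = δ⁴.
2. Take δ₁ ≪ δ³.
3. Take k so large that G = (1 + δ²/10)^{k/2} ≫ 1/δ₁.
4. Take ε small, and then K₁ much larger than k, K₀ and ε⁻². Put K₂ = K₁(K₀+1).
5. Take η small.
6. Take the dimension large enough for the two uses of Proposition 12 below.

Write sep A for the least distance between points of A. A *base position* consists of orthogonal η-ladders A and B, of lengths K₁ and K₂, such that

diam B ≤ 2η·sep A and diam A ≤ √η·dist(A,B).

Its *ratio* is β = diam B / dist(A,B). We show that a base position can be reached. We then show that from it we can force either a winning simplex or a base position of ratio at most β/2.

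### 7.1 Reaching a base position

Let Z be an orthogonal η-ladder with 2(K₁+K₂) points and diam Z ≤ ηD, where D is the ambient diameter. Keep Z and a vertex at distance at least D/2 from its last point. Let half of Z step toward that vertex, and discard the vertex.

Consider the half whose K₁-th point comes earlier in Z, and let A be its first K₁ points. Let B be the last K₂ points of the other half. This is a base position with

β ≤ 5·diam Z / D.  (4)

By Lemma 13, (F2) and Proposition 12, we can therefore force a winning simplex or a base position.

### 7.2 Shrinking B

Put the origin at the last point of A. By (F4), discard the rungs of A that are not nearly orthogonal to the direction of B. Let B ride toward A. For now, assume that in each round all points of B have the same partner. The normalized size of B is then constant.

Raise k rungs in turn, each to between δ and 4δ times the current normalized distance, and discard each afterwards. By Lemma 5, each rung multiplies the squared normalized distance by at least 1 + δ²/10. So the ratio of diam B to the distance falls by a factor of at least G.

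Raise one more rung in the same way, stopping when λ = 1/3 on B. In the next round, let the last point of B use up that rung. This completes the new copy of B. Keep the old point as an extra point h, which continues to ride.

Finally raise the next rung b in the same way, again stopping when λ = 1/3 on B. Let R be the rest of A, and let D be the current diameter. Then:

- diam B ≤ 2βD/G and diam R = o(D);
- |b| is comparable to δD;
- |g−b|² − |g|² = (1/3 + o(1))|b|² for every g ∈ B;
- the points 0, b, h and a point of B span a tetrahedron of volume at least cδ²D³, with c absolute.

### 7.3 If B has different partners, we win

Suppose the assumption in §7.2 fails, and finish that round. At least K₀+1 points of B have a common partner u, and some point has a partner v ≠ u. Call their images B′ and w, and keep only B′, w, u and v.

Since diam B = o(|u−v|), all feet of B on uv were 1/2 + o(1) before this round. Now B′ has foot 1/4 + o(1) and w has foot 3/4 + o(1). Their perpendicular components agree up to diam B.

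Also |u−v| = O(δ)D, and δ ≪ δ*. Ride toward {u,v} until |u−v|/D ∈ [δ*/40, δ*/10] and B′ has foot near 2/3. Then w has foot near 1/3. Continue as follows; all feet are approximate.

1. All of B′ except one point g steps toward u, reaching foot 1/3. Then discard u.
2. The point w steps toward v, possibly during the previous item. This gives a point z with foot 2/3.
3. The point g uses up v. This gives a point y with foot 5/6.
4. Among the new points, those of the ladder are farthest from g. They step toward g and reach foot 1/2.

The ladder now has foot close to −1 on zy. The ratio of |y−z| to the distance from the ladder lies in [δ⁴, δ*]. Lemma 6 applies.

### 7.4 Renewing A

Return to the end of §7.2. Wait until the whole simplex has diameter D, and apply Proposition 12 to the discarded vertices. Either the simplex is winning, or they contain an orthogonal η-ladder of diameter at most ηD, consisting of 2K₁+1 points Z⁺ followed by 2(K₁+K₂) points Z⁻.

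Note that diam Z⁻ ≤ η·sep Z⁺. If diam B > η·sep Z⁺, apply §7.1 to Z⁻.

Otherwise diam B ≤ η·sep Z⁺. Remove one point of Z⁺ so that each remaining point is at distance at least diam B/(3η) from B. If dist(B,Z⁺) ≥ δ₁D, take K₁ points of Z⁺ as the new A.

It remains to treat dist(B,Z⁺) < δ₁D. Keep B, Z⁺, b and R. Since δ₁ ≪ δ³, every point of B ∪ Z⁺ has partner b. Let these points step toward b one at a time. One of three things happens.

- K₁ points of Z⁺ move before any point of B. Take them as the new A.
- Fewer than K₁ do so, and then all of B moves without interruption. Take K₁ unmoved points of Z⁺ as the new A.
- A point x ∈ Z⁺ is named after some g ∈ B has moved, while some g′ ∈ B has not.

Except in this last event, we obtain a base position. By (4) and §7.2, its ratio is O(β/(δ₁G)) ≤ β/2.

### 7.5 If B is interrupted, we win

In the last event, let x use up b. Put u = g′, v = x and p = v−u. With g denoting the position before its step, keep only u, v, R and the pair

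P = {(g+b)/2, (x+b)/2}.

We have |p| ≤ 2δ₁D and diam B = o(|p|). So the difference vector of P is p/2 + o(|p|).

Moreover |g−b| ≥ |x−b| ≥ |g′−b|. Hence the distances from b to u and v differ by o(|p|). It follows that the direction from u to P has cosine O(δ₁) + o(1) with p.

First R rides one round toward {u,v}. It is then within O(δ)D of P, and it is nearer to u than P is by at least a constant times δ²D. Let P ∪ R ride toward {u,v} until |p|/D ∈ [δ³, 3δ³]. In every round P moves first. Since δ₁ ≪ δ³, both feet of P end very close to the set {1/3, 2/3}.

We use one consequence of (1). If two feet differ by t, then after a round they differ by t/2 or by |1−t|/2. The second value exceeds t/2 only when t < 1/2. If it occurs in that case, the feet stay on opposite sides of 1/2, at distance at least 1/4, forever.

*The pair P.* Initially t = 1/2 + o(1), and afterwards t ≤ 1/2. So the normalized component of its difference along p stays at least (1/2 − o(1))|p|. The normalized perpendicular component is constant. Thus P remains parallel to p up to o(1).

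*The ladder R.* By (F4), discard at the outset the rungs that are not nearly orthogonal to p. A round sends t to at most max(t/2, 1/2), and initially diam R = o(D). So the final feet of R differ by at most 1/2.

Keep a third of R whose final feet differ by less than 1/4. By the consequence of (1) above, the normalized components of their differences along p have never increased. Their normalized perpendicular components are unchanged. So they form an orthogonal η₀-ladder R′ of length at least K₀ and diameter o(D).

Let t ≤ 0.34 be the final difference between the feet of P. Discard either u or v, let P take its next step, and then discard the other endpoint. The two choices put the feet of P at the ends of one of two intervals. These intervals have length t/2 and are separated by a gap of length (1−t)/2.

Choose the interval whose distance from the foot of R′ is at least (1−t)/4 ≥ 0.165. Label P = {y,z}, with z the end nearer to that foot. Since 0.165/0.17 > 0.9, the foot of R′ on yz is greater than 1.9.

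The vector from y to R′ has length about D/2. Its component along p has size between |p|/7 and O(δ)D. So the angle ψ at y between z and R′ satisfies

δ³/10 ≤ cos ψ = O(δ).

Let R′ ride toward P until its foot on yz lies in [1.9, 3.8]. Its partner is always y, so this foot halves in each round, while ψ and the shape of R′ are preserved.

At the end, the foot of R′ on zy lies in [−2.8, −0.9]. The ratio of |y−z| to the distance from R′ is comparable to cos ψ, so it lies in [δ⁴, δ*]. Lemma 6 applies.

### 7.6 Conclusion

Repeat §§7.2–7.5. If a winning simplex is ever reached, switch to its strategy. Otherwise we pass through infinitely many base positions, and their ratios tend to 0.

Throughout a cycle that starts with ratio β, two points of B, or two points of Z⁻, are within O(β) times the diameter of each other. Hence ρ → 0 along the entire branch. The opponent's choices among tied edges were arbitrary, so Theorem 1 follows. ∎

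**Proof of Corollary 2.** From each simplex we can force ϑ < c in finitely many moves. As in (F3), the same finite strategy works nearby. The shapes with ϑ ≥ c form a compact set, so L moves suffice for all of them, for some L.

Thus from every node with ϑ ≥ c, at least one of the 2^L continuations of length L meets ϑ < c. This gives the stated bound. Letting c run through 1, 1/2, 1/3, … gives the last assertion. ∎

## References

[AKS] K. A. Adiprasito, D. Kalmanovich and Y. Solomon, *Degenerating orbits of the Longest Edge Bisection process*, arXiv:2609.08846 (2026).

[BLMN] Y. Bartal, N. Linial, M. Mendel and A. Naor, *On metric Ramsey-type dichotomies*, arXiv:math/0406374.

[Ke] B. Kearfott, *A proof of convergence and an error bound for the method of bisection in Rⁿ*, Math. Comp. 32 (1978), 1147–1153.

[Ko] S. Korotov, *The longest-edge bisection algorithm may produce degenerating tetrahedra*, arXiv:2608.23139 (2026).

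[KK] S. Korotov and M. Křížek, *The longest-edge bisection algorithm may produce degenerating simplices in higher dimensions*, arXiv:2611.37122 (2026).

[RS] I. G. Rosenberg and F. Stenger, *A lower bound on the angles of triangles constructed by bisecting the longest side*, Math. Comp. 29 (1975), 390–395.
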